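# On the Jacobian ideal of a possibly degenerate power series

Claude

*Autonomous unpublished manuscript*

**Abstract**: Let $f$ be a power series in $n$ variables with an isolated singularity. We express Grothendieck residues of products $gf^k$ through the faces of the Newton polyhedron, and we show that a single face can keep a power of $f$ outside the Jacobian ideal. We do not assume that $f$ is nondegenerate. For example, one vertex with all coordinates at least $2$ prevents $f^{n-1}$ from lying in the Jacobian ideal.

## 0 Introduction

Let $P=\mathbb C\{x_1,\dots,x_n\}$, $n\ge2$, with maximal ideal $\mathfrak m$, and let $0\ne f\in\mathfrak m^2$ have Newton polyhedron $\Delta$. We study the ideals
$$\mathfrak j:=(f_{x_1},\dots,f_{x_n}),\qquad \mathfrak i:=(f_1,\dots,f_n),\quad f_i:=x_if_{x_i}.$$
We put $\mathbf x:=x_1\cdots x_n$ and $dx:=dx_1\wedge\dots\wedge dx_n$. The part of a series $g$ with exponents in $A\subseteq\mathbb R^n$ is $g_A$, and $A^\circ$ is the relative interior.

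Faces of $\Delta$ are nonempty and compact unless stated otherwise. For a face $\delta$ let $d(\delta):=\dim\delta+1$ and $r(\delta):=n-d(\delta)$. We call $\delta$ *inner* if no coordinate hyperplane contains it. We say that $f$ is *nondegenerate on* $\delta$ if, for every face $\gamma\subseteq\delta$, the $f_{i\gamma}$ have no common zero in $(\mathbb C^*)^n$. Let $K_\delta$ be spanned by the monomials in the relative interior of $\mathbb R_+\delta$, and $\bar K_\delta:=K_\delta/(f_{1\delta},\dots,f_{n\delta})K_\delta$.

Suppose that $f$ is nondegenerate on all faces and that $\Delta$ meets all axes. For $g=\mathbf xh$, Hennings [He, Theorem (0.1)] proved two statements:

- If $supp(g)\subseteq n\Delta^\circ$, then $h\in\mathfrak i$.
- If $\delta$ is inner, $supp(g)\subseteq d(\delta)\delta^\circ$ and $[g]\ne0$ in $\bar K_\delta$, then $f^{r(\delta)}h\,dx$ has a nonzero residue with respect to $f_1,\dots,f_n$.

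We compute this residue for every power $f^k$, without confining $g$ to one face, and we remove the nondegeneracy. What remains of the hypotheses is:

**(I)** The ideal $\mathfrak i$ is $\mathfrak m$-primary.

Under (I), $\Delta$ meets all axes, so its noncompact proper faces lie in coordinate hyperplanes. We need three definitions.

*Volumes.* For $\delta$ inner, $\delta^\vee:=\{l\in(\mathbb R^n)^*\mid l|\Delta\ge1,\ l|\delta=1\}$ is a polytope of dimension $r=r(\delta)$. Let $V(\delta)>0$ be $r!$ times its volume with respect to the lattice $(\mathbb Z^n)^*\cap\delta^\perp$. For $r=0$ this is $1$.

*Traces.* Let $M_\delta:=\mathbb Z^n\cap\mathbb R\delta$, $T_\delta:=Spec\,\mathbb C[M_\delta]$ and $W_\delta:=\mathbb C\delta\subseteq\mathbb C^n$. A basis of $M_\delta$ gives coordinates $z$ on $T_\delta$ and $y$ on $W_\delta$. The map $\Phi_\delta:=(f_{1\delta},\dots,f_{n\delta}):T_\delta\to W_\delta$ is generically finite (lemma (1.2)). We define $H_\delta$ by $\Phi_\delta^*dy=H_\delta\,dz/z$, and for $b\in\mathbb C[M_\delta]$ we put
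$$R_\delta(b)(y):=\sum_{\Phi_\delta(z)=y}\frac{b(z)}{H_\delta(z)}.$$
This is a rational function on $W_\delta$.

*Admissibility.* For a prime divisor $E$ on some birational model, put $\kappa(E):=1$ if $E$ is toric and $\kappa(E):=0$ otherwise. We call $g\in P$ *admissible of order* $c$ if
$$ord_E(g\,dx/\mathbf x)\ge c\cdot ord_E(\mathfrak i)-\kappa(E)$$
for all $E$ over the origin. For nondegenerate $f$ this just means $supp(g)\subseteq c\Delta$.

**Theorem (0.1):** Assume (I). Let $0\le k\le n-1$, and let $g=\mathbf xh$ be admissible of order $c:=n-k$.

1) Let $\Lambda\subseteq\mathbb C^n$ be a general subspace of dimension $k+1$, and let $y_\delta$ span the line $\Lambda\cap W_\delta$ for $r(\delta)=k$. Then
$$Res_0\begin{bmatrix}f^kh\,dx\\ f_1,\dots,f_n\end{bmatrix}=(-1)^k\sum_{\delta\text{ inner},\ r(\delta)=k}V(\delta)\,R_\delta(g_{c\delta})(y_\delta).$$

2) $f^kh\in\mathfrak i$ if and only if this sum is zero. If $h=\mathbf xa$, this is also equivalent to $f^ka\in\mathfrak j$.

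3) For each inner face $\delta$ with $r(\delta)=k$ there is such a $g$ with residue $(-1)^kV(\delta)\deg\Phi_\delta\ne0$. In particular, $f^{r(\delta)}\notin\mathfrak i$ for every inner face $\delta$.

**Corollary (0.2):** Assume (I), and let $f$ be nondegenerate on all faces. Then 1) and 2) hold whenever $supp(g)\subseteq(n-k)\Delta$. If $\delta$ is inner, $k=r(\delta)$ and $supp(g)\subseteq d(\delta)\delta^\circ$, then $R_\delta(g)$ is constant and the residue equals $(-1)^kV(\delta)R_\delta(g)$. It vanishes exactly when $[g]=0$ in $\bar K_\delta$.

This contains both statements of Hennings, the first one as the case $k=0$.

Proof of corollary (0.2): The first claim follows from lemma (2.1), 1). Let $d=d(\delta)$. By lemma (2.2), if $supp(b)\subseteq c\delta^\circ$ with $c\ge1$, then $R_\delta(b)$ is a homogeneous polynomial of degree $c-d$. It is therefore constant for $c=d$ and zero for $c=d-1$. By formula (1) below, $R_\delta$ factors through the degree $d$ part of $\bar K_\delta$. This part has dimension one [He, proof of Lemma (A.2.1)], and $R_\delta(H_\delta)=\deg\Phi_\delta\neq0$. ∎

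For the Jacobian ideal itself we can also dispense with (I).

**Theorem (0.3):** Let $f$ have an isolated singularity, and let $\delta$ be a face of $\Delta$.

1) If $\delta$ is a vertex with all coordinates $\ge2$, then $f^{n-1}\notin\mathfrak j$.

2) If $\dim\delta\ge1$, $f$ is nondegenerate on $\delta$, and $\delta$ contains a point with all coordinates $\ge1$, then $f^{r(\delta)}\notin\mathfrak j$.

Nothing is required of the remaining faces. Recall that $f^n\in\mathfrak i\subseteq\mathfrak j$ always holds, by the theorem of Briançon and Skoda [BS].

**Corollary (0.4):** For $m\in\mathbb N^n$ with $\sum m_i\ge2$, the following are equivalent:

a) All $m_i$ are at least $2$.

b) $f^{n-1}\notin\mathfrak j$ for every isolated singularity $f$ whose Newton polyhedron has the vertex $m$.

Proof: Theorem (0.3) gives a) ⇒ b). For the converse take $f=x^m+\sum x_i^K$ with $K\gg0$. If some $m_i=0$, then [BS] in $n-1$ variables gives $f^{n-1}\in\mathfrak j$.

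Now let all $m_i\ge1$ and $m_1=1$. Modulo $\mathfrak j$, the series $f$ and all $x_i^K$ are nonzero scalar multiples of $x^m$. Hence $x^{(n-1)m}$ is a scalar multiple of $\prod_{i\ge2}x_i^K$. The relation $f_{x_1}\equiv0$ turns this into a multiple of $x_1^{K-1}\prod_{i\ge2}x_i^{K-m_i}\in\mathfrak m\,x^{(n-1)m}$. So $x^{(n-1)m}\in\mathfrak j$, and therefore $f^{n-1}\in\mathfrak j$. ∎

**Remark (0.5):** The following examples, with $K\gg0$, show the limits of these results.

a) The exponent $r(\delta)$ is optimal. The series $f=(x_1\cdots x_{r+1})^2+\sum x_i^K$ has a face with $r(\delta)=r$ to which both theorems apply. Here $f^{r+1}\in\mathfrak i$, by [BS] in $r+1$ variables.

b) Isolatedness cannot be dropped. For $f=F^e$ with $e\ge n-1$ we have $f^2\in F^{e-1}\mathfrak i(F)=\mathfrak i$, whatever the faces are.

c) For degenerate $f$, the condition $supp(g)\subseteq c\Delta$ cannot replace admissibility. For $f=(x_1+x_2)^2+x_2^K$ we have $\dim P/\mathfrak i=K+2$. So $\mathfrak m^3\not\subseteq\mathfrak i$, although $\mathbf x\mathfrak m^3$ is supported in $2\Delta^\circ$.

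d) Nondegeneracy on $\delta$ is needed in theorem (0.3), 2). The series $f=(x_1+x_2x_3)^2+x_2^K+x_3^K$ has an edge through $(1,1,1)$, and $f\in\mathfrak j$.

**Remark (0.6):** The general lower bound for the least $k$ with $f^k\in\mathfrak j$ is the size of the largest Jordan block of the monodromy, by Scherk [Sche] and Varchenko [Var]. See [JKSY] for this and for an upper bound. That bound does not give theorem (0.3), since $x_1^2x_2^3+x_1^7+x_2^{11}$ has semisimple monodromy (cf. [MT]). For $f=x^m+\sum x_i^{K_i}$ with $m_i\ge2$ and $K_i>nm_i$, the relation $f^{n-1}\notin\mathfrak j$ is shown directly in [MM, Section 2].

One question is left open. For nondegenerate $f$, corollary (0.2) gives $f^{r(\delta)}\notin\mathfrak j$ once some $g$ of degree $d(\delta)$ with $[g]\neq0$ in $\bar K_\delta$ is divisible by $\mathbf x^2$. For $\dim\delta\le1$, theorem (0.3) extends this conclusion to all isolated singularities that are nondegenerate on $\delta$. For $\dim\delta\ge2$ our condition on $\delta$ is stronger, and we do not know whether the weaker one suffices.

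The descent through the toric strata by the residue theorem in section 3 is the idea of [He]. A sum of positive determinants appears there in place of $V(\delta)$, following an idea of Vassiliev for vertices. The functions $R_\delta$ are close to the toric residues of [CCD] and the push-forwards of [ABL]. Section 4 combines the comparison of $f$ with the monodromy from [Sche] and [Var] with an algebraic form of the iteration used for $L^{2/m}$ extension in [BP].

## 1 Traces

### 1.1 Traces and Poincaré residues

Let $\Psi:S\to S'$ be a proper, surjective, generically finite map of connected complex manifolds of equal dimension. The trace $Tr_\Psi\,\omega$ of a meromorphic form of top degree is the sum of its pullbacks by the local inverses of $\Psi$.

**Lemma (1.1):** Let $\Pi\subseteq S'$ be a prime divisor, and let $E_1,\dots,E_t$ be the prime divisors mapped onto $\Pi$. If $\omega$ has at most simple poles along the $E_i$, then $Tr_\Psi\,\omega$ has at most a simple pole along $\Pi$, and
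$$res_\Pi\,Tr_\Psi\,\omega=\sum_iTr_{E_i/\Pi}\,res_{E_i}\,\omega.$$

Proof: Over a general point of $\Pi$ the map is finite and locally of the form $(z_1,z')\mapsto(y_1,y')=(z_1^e,z')$. The trace of $z_1^a\,dz_1/z_1$ is $y_1^{a/e}dy_1/y_1$ if $e\mid a$, and zero otherwise. ∎

### 1.2 The map attached to a face

Let $d=d(\delta)$ and $f_\delta=\sum a_mx^m$. Let $\nu_\delta$ be the linear form on $W_\delta$ that equals $1$ on $\delta$.

**Lemma (1.2):** $H_\delta\ne0$ and $supp(H_\delta)\subseteq d\delta^\circ$.

Proof: By the Cauchy–Binet formula,
$$H_\delta=\sum\det(m_1,\dots,m_d)^2\,a_{m_1}\cdots a_{m_d}\,x^{m_1+\dots+m_d},$$
where the sum runs over the bases of $\mathbb R\delta$ contained in $supp(f_\delta)$. Each exponent lies in $d\delta^\circ$. For a general linear weight, the greedy algorithm yields a unique basis of least total weight. Its term cannot cancel. ∎

The definition of $R_\delta$ and Euler's relation $f_\delta=\nu_\delta\circ\Phi_\delta$ give
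$$R_\delta(f_{i\delta}b)=y_iR_\delta(b),\qquad R_\delta(f_\delta b)=\nu_\delta R_\delta(b),\tag{1}$$
where $y_i$ here denotes the $i$-th coordinate of $\mathbb C^n$.

Let $T'_\delta$ be the torus with character lattice $M_\delta\cap\ker\nu_\delta$. Then $\Phi_\delta$ induces a dominant rational map $\phi_\delta:T'_\delta\dashrightarrow\mathbb P(W_\delta)$. Choose a basis $m_1,\dots,m_d$ of $M_\delta$ with $\nu_\delta(m_1)>0$ and $\nu_\delta(m_j)=0$ for $j\geq2$, and write $z=(z_1,z')$. For a linear form $\ell\neq0$ on $W_\delta$ and for $b$ supported in $c\delta$, define forms on $\mathbb P(W_\delta)$ and $T'_\delta$ by
$$\frac{dy}{\ell^d}=\frac{d\ell}{\ell}\wedge\Omega,\qquad \omega_b:=\frac{b}{\ell(\Phi_\delta)^c}\,\frac{dz'}{z'}.$$

The map $\Phi_\delta$ factors as $(z_1,z')\mapsto(\ell(\Phi_\delta),z')\mapsto(\ell(\Phi_\delta),\phi_\delta(z'))$. The first arrow has degree $a=1/\nu_\delta(m_1)$, and $dz/z$ is the pullback of $a^{-1}\,d\ell/\ell\wedge dz'/z'$. Since $R_\delta(b)\,dy$ is the trace of $b\,dz/z$, we get
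$$Tr_{\phi_\delta}\,\omega_b=\ell^{d-c}R_\delta(b)\,\Omega.\tag{2}$$
In particular, $R_\delta(b)$ is homogeneous of degree $c-d$. The same factorization shows
$$\omega_{H_\delta}=a\,\phi_\delta^*\Omega.\tag{3}$$

## 2 Resolution of $\mathfrak i$

In sections 2 and 3 we assume (I). We also regard $\mathfrak i$ as an ideal of $\mathbb C[x]$ supported at $0$.

### 2.1 Strata and admissible polynomials

Let $X\to\mathbb C^n$ be the projective toric modification given by a regular subdivision of the normal fan of $\Delta$, chosen to be an isomorphism outside $0$. We index the cones by their sets $J$ of rays and denote the orbits by $O_J$. If $O_J$ lies over $0$, the interior vectors of its cone define a face $\delta(J)$.

We have $\mathfrak i\mathcal O_X=\mathfrak a\mathfrak b$, where $\mathfrak a$ is the invertible toric ideal defined by $\Delta$. On an orbit $O_J$ over $0$, the ideal $\mathfrak b$ is generated by the $x^{-m}f_{i\delta}$, with $\delta=\delta(J)$ and $m$ a vertex of $\delta$. So the zero set of $\mathfrak b$ contains no orbit. It is empty if $f$ is nondegenerate.

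Let $Y\to X$ be a principalization of $\mathfrak b$, by blowing up smooth centres that lie over its zero set and have normal crossings with the total transform of the toric boundary. Let $B$ be the *strict* transform of that boundary. No centre contains a stratum of the strict transform at any stage. Hence $B$ has simple normal crossings, and its closed strata $B_J$ are the strict transforms of the $\overline{O_J}$. Moreover, $Y\to X$ is an isomorphism at their generic points. Let $\partial B_J$ be the union of the smaller strata in $B_J$.

It follows that the log canonical places of $(Y,B)$, and of each compact $(B_J,\partial B_J)$, are exactly the toric divisors with a centre there. We use this in the following form:

(∗) A rational top form with values in a line bundle is regular and logarithmic on such a pair if and only if it has order $\ge-\kappa(E)$ along every prime divisor $E$ over it.

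Put $L:=\mathfrak i\mathcal O_Y$ and $\mathcal N:=\omega_Y(B)\otimes L^c$, for an integer $c\ge1$. Near the fibre over $0$, the $f_i$ generate $L$ and define a morphism to $\mathbb P^{n-1}$. It maps a compact stratum $B_J$ onto $\mathbb P(W_{\delta(J)})$.

For every face $\delta$ we fix a stratum $B_\delta=B_J$ with $\delta(J)=\delta$ and $|J|=r(\delta)+1$. Then $O_J=T'_\delta$, and the morphism on $B_\delta$ is $\phi_\delta$. By lemma (1.2), $L|B_\delta$ is nef and big.

At the generic point of a compact $B_J$, the bundle $\mathcal N$ is generated by $x^{cm}dx/\mathbf x$, with $m$ as above. If $supp(g)\subseteq c\Delta$, then $g\,dx/\mathbf x$ therefore restricts to a rational section $[g]_J$ of
$$\mathcal N|B_J=\omega_{B_J}(\partial B_J)\otimes L^c.$$
This section depends only on $g_{c\delta(J)}$.

**Lemma (2.1):**

1) $g$ is admissible of order $c$ if and only if $g\,dx/\mathbf x$ is a section of $\mathcal N$ near the fibre over $0$. This implies $supp(g)\subseteq c\Delta$, and the converse holds for nondegenerate $f$.

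2) For each face $\delta$ there is a space $\mathcal A^c_\delta$ of polynomials supported in $c\delta$ such that $b\mapsto[b]_J$ is an isomorphism $\mathcal A^c_\delta\to H^0(B_J,\mathcal N)$ for all $J$ with $\delta(J)=\delta$.

Proof: Ad 1): The equivalence is (∗), and the conditions along the toric divisors say that $supp(g)\subseteq c\Delta$. If $f$ is nondegenerate, then $Y=X$, $L=\mathfrak a$, and $dx/\mathbf x$ generates $\omega_X(B)$.

Ad 2): Write a rational section as $\beta x^{cm}dx/\mathbf x$ with $\beta\in\mathbb C(O_J)$. Let $\omega_J$ be the invariant form on $O_J$. By (∗), the section is regular if and only if
$$ord_E(\beta\omega_J)\ge c\min_i ord_E(x^{-m}f_{i\delta})-\kappa(E)\quad\text{for all }E.$$
The divisors inside $O_J$ force $\beta$ to be a Laurent polynomial. The toric divisors then force $b:=\beta x^{cm}$ to be supported in $c\delta$.

Now $O_J\cong T'_\delta\times(\mathbb C^*)^e$, and both $\beta$ and the $x^{-m}f_{i\delta}$ come from the first factor. The condition can also be tested on $B_\delta\times(\mathbb P^1)^e$ with its product boundary, for which (∗) holds too. There it says that $b$ defines a regular section on $B_\delta$. So it does not depend on $J$. ∎

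Restricting sections to smaller strata shows two things. If $g$ is admissible of order $c$, then $g_{c\delta}\in\mathcal A^c_\delta$. If $b\in\mathcal A^c_\delta$ and $\gamma\subseteq\delta$, then $b_{c\gamma}\in\mathcal A^c_\gamma$.

### 2.2 Poles of the traces

For a facet $\gamma$ of $\delta$, let $\lambda_{\delta\gamma}$ be the primitive integral linear form on $M_\delta$ that vanishes on $\gamma$ and is nonnegative on $\delta$.

**Lemma (2.2):** For $b\in\mathcal A^c_\delta$, the function $R_\delta(b)$ has at most simple poles. They lie along the hyperplanes $W_\gamma$, for $\gamma$ a facet of $\delta$, and
$$\bigl(\lambda_{\delta\gamma}R_\delta(b)\bigr)\big|W_\gamma=R_\gamma(b_{c\gamma}).$$

Proof: Over $\{\ell\ne0\}$, the form $\omega_b$ on $B_\delta$ has at most simple poles along $\partial B_\delta$ and no others. Each component of $\partial B_\delta$ maps onto $\mathbb P(W_\gamma)$ for a proper face $\gamma$ of $\delta$. This is a divisor only if $\gamma$ is a facet. In that case there is exactly one such component. It is birational to $T'_\gamma$, and the residue of $\omega_b$ along it is $\omega_{b_{c\gamma}}$. The claim follows from lemma (1.1) and from (2), applied to $\delta$ and to $\gamma$.

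To check the sign, note that $dy$ and $dz'/z'$ depend only on the orientation of the chosen basis. Orient $\mathbb R\delta$ by $\mathbb R\gamma$ followed by the inward direction, and take residues in the last variable. Then $dy_\delta=dy_\gamma\wedge d\lambda_{\delta\gamma}$, and the residue of $dz'/z'$ is the corresponding form for $\gamma$. ∎

### 2.3 Extension from a face

**Lemma (2.3):** Let $\delta$ be inner, and let $b\in\mathcal A^c_\delta$ be supported in $c\delta^\circ$. Then there is a $g\in\mathbf xP$, admissible of order $c$, with $g_{c\delta}=b$ and $g_{c\gamma}=0$ for all faces $\gamma\not\supseteq\delta$.

Proof: By induction on the dimension, we construct elements $b_\gamma\in\mathcal A^c_\gamma$ for all faces, compatible with restriction to smaller faces. Put $b_\delta:=b$, and $b_\gamma:=0$ for $\gamma\not\supseteq\delta$.

Let $\gamma\supsetneq\delta$. By lemma (2.1), the elements already chosen define sections of $\mathcal N$ on the components of $\partial B_\gamma$. These agree on the intersections, so they glue. The resulting section extends to $B_\gamma$, because
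$$H^1(B_\gamma,\omega_{B_\gamma}\otimes L^c)=0$$
by the Kawamata–Viehweg theorem. The extension defines $b_\gamma$.

The $b_\gamma$ give sections on the compact components of $B$. On the strict transforms of the coordinate hyperplanes we take zero. This is compatible, since a face in a coordinate hyperplane does not contain $\delta$.

Local vanishing [La, 9.4.1] gives $H^1(Y,\omega_Y\otimes L^c)=0$. So our section on $B$ extends to a section $g\,dx/\mathbf x$ on $Y$. The function $g$ is regular outside $0$ and vanishes on the coordinate hyperplanes. Hence it is a polynomial divisible by $\mathbf x$. ∎

## 3 Proof of theorem (0.1)

Ad 1): Denote the sum in the theorem by $S_\Lambda(g)$. Faces that are not inner have $g_{c\delta}=0$, because $\mathbf x\mid g$. We use induction on $k$.

*The case $k=0$.* The map $\Phi=(f_1,\dots,f_n)$ is finite near $0$. We have $Tr_\Phi(h\,dx)=\vartheta\,dy$, where $\vartheta$ is holomorphic and $\vartheta(0)$ is the residue in question [GH, Ch. 5].

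The map $\Phi$ lifts to a proper map from a neighbourhood of the fibre over $0$ in $Y$ to a neighbourhood of the exceptional divisor $\Pi=\mathbb P^{n-1}$ in the blow-up of the origin. Over the chart $\{\ell\neq0\}$, the form $h\,dx/\ell(\Phi)^n$ has at most simple poles along $B$ and no others. The components of $B$ that map onto $\Pi$ are the $B_\delta$ with $r(\delta)=0$.

In the coordinates of 1.2, $z_1$ is a local equation of $B_\delta$ at its generic point. So the residue along $B_\delta$ is $\omega_{g_{n\delta}}$. The trace $\vartheta\,dy/\ell^n$ has residue $\vartheta(0)\Omega$ along $\Pi$. Lemma (1.1) and (2) now give
$$\vartheta(0)=\sum_\delta R_\delta(g_{n\delta}).$$

*The step from $k-1$ to $k$.* The identity $df=\sum f_i\,dx_i/x_i$ shows that $ord_E(f)\ge ord_E(\mathfrak i)$ for all $E$ over $0$. So $fg$ is admissible of order $c+1$. It suffices to prove
$$S_{\Lambda'}(fg)=-S_\Lambda(g)$$
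for a general flag $\Lambda'\subset\Lambda$ of dimensions $k$ and $k+1$.

Let $\varepsilon$ be a face with $r(\varepsilon)=k-1$, and let $y_\varepsilon$ span $\Lambda'\cap W_\varepsilon$. On the plane $\Lambda\cap W_\varepsilon$, the function $R_\varepsilon(g_{c\varepsilon})$ is homogeneous of degree $-1$. By lemma (2.2), its poles are simple and lie on the distinct lines $\mathbb Cy_\delta$, for $\delta$ a facet of $\varepsilon$. The same lemma gives its partial fraction decomposition on this plane:
$$R_\varepsilon(g_{c\varepsilon})=\sum_{\delta\subset\varepsilon}\frac{R_\delta(g_{c\delta})(y_\delta)}{\lambda_{\varepsilon\delta}}.$$
Put $p_{\varepsilon\delta}:=y_\varepsilon/\lambda_{\varepsilon\delta}(y_\varepsilon)\in\Lambda'$. By (1),
$$S_{\Lambda'}(fg)=\sum_{\delta\text{ inner},\ r(\delta)=k}R_\delta(g_{c\delta})(y_\delta)\sum_{\varepsilon\supset\delta}V(\varepsilon)\,\nu_\varepsilon(p_{\varepsilon\delta}).$$

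Fix $\delta$. The facets of the polytope $\delta^\vee$ are the $\varepsilon^\vee$ with $\varepsilon\supset\delta$. Modulo $W_\delta$, the vector $p_{\varepsilon\delta}$ is the primitive inner normal of $\varepsilon^\vee$. Minkowski's relation between facet volumes and normals therefore gives
$$\sum_\varepsilon V(\varepsilon)\,p_{\varepsilon\delta}\in W_\delta\cap\Lambda'=0.$$
Choose $l\in\delta^\vee$. Its lattice distance from $\varepsilon^\vee$ is $(l-\nu_\varepsilon)(p_{\varepsilon\delta})$. Cutting $\delta^\vee$ into pyramids with apex $l$, we obtain
$$V(\delta)=\sum_\varepsilon V(\varepsilon)(l-\nu_\varepsilon)(p_{\varepsilon\delta})=-\sum_\varepsilon V(\varepsilon)\,\nu_\varepsilon(p_{\varepsilon\delta}).$$
This completes the induction.

Ad 2): For $a'\in\mathfrak m$, the product $a'g$ is admissible of order $c$, and all $(a'g)_{c\delta}$ vanish. By 1), the residue of $a'f^kh\,dx$ is zero. Local duality then shows that $f^kh\in\mathfrak i$ exactly when the residue of $f^kh\,dx$ is zero. If $h=\mathbf xa$, the transformation law identifies the residue of $a'f^kh\,dx$ with that of $a'f^ka\,dx$ with respect to $f_{x_1},\dots,f_{x_n}$, for every $a'\in P$. So the same argument applies to $\mathfrak j$.

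Ad 3): Here $c=d(\delta)$. By (3), the form $\omega_{H_\delta}$ is regular on $B_\delta$ over $\{\ell\neq0\}$, for every $\ell$. Hence $H_\delta\in\mathcal A^c_\delta$, and it is supported in $c\delta^\circ$ by lemma (1.2). Extend it to $g$ by lemma (2.3). Only $\delta$ contributes to $S_\Lambda(g)$, and $R_\delta(H_\delta)=\deg\Phi_\delta$. ∎

## 4 Proof of theorem (0.3)

Part 1) follows from part 2). Indeed, if $m$ is the vertex, then $F=f+x_{n+1}^2$ has the edge joining $(m,0)$ and $(0,2)$. The series $F$ is nondegenerate on this edge, whose midpoint has all coordinates $\ge1$. So $F^{n-1}\notin\mathfrak j(F)=(\mathfrak j,x_{n+1})$, which means $f^{n-1}\notin\mathfrak j$.

We prove 2), and may assume $1\le r:=r(\delta)\le n-2$. Choose a rational point $s\in\delta$ with all $s_i\ge1$, and an integer $q\ge2$ such that $p:=q(s-(1,\dots,1))$ lies in $\mathbb N^n$.

Fix a regular cone with generators $l_0,\dots,l_r$ in the relative interior of the normal cone of $\delta$. These weight vectors are strictly positive. We write $in(G)$ for the part of $G$ of lowest $l_0$-degree.

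Adding an element of a high power of $\mathfrak m$ to $f$ changes none of these data. It also preserves $\mathfrak j$ and the class of $f$ modulo $\mathfrak j$. So we may take $f$ to be a polynomial.

### 4.1 A pluricanonical form

Put $A(E):=1+ord_E(dx)$. For a polynomial $G$ and a rational $c>0$, the multiplier ideal $\mathcal J(cG)$ consists of the $h$ with $ord_E(h)+A(E)>c\cdot ord_E(G)$ for all prime divisors $E$ over $\mathbb C^n$.

**Lemma (4.1):** If $x^p\in\mathcal J(c\cdot in(G))$, then there is a $u\in\mathcal J(cG)$ with $in(u)=x^p$.

Proof: Write $G=G_0+G_1+\cdots$, where $G_0=in(G)$ and the $l_0$-degree of $G_i$ exceeds that of $G_0$ by $i$. Put $\tilde G:=\sum\tau^iG_i$. It is homogeneous if $\tau$ has degree $-1$, and so is the ideal $\mathcal J(c\tilde G)$.

The restriction theorem [La, 9.5.1] says that $\mathcal J(cG_0)$ is contained in the restriction of $\mathcal J(c\tilde G)$ to $\tau=0$. So $x^p$ lifts to a homogeneous $\tilde u\in\mathcal J(c\tilde G)$. The family is trivial over $\tau\ne0$, and thus $u:=\tilde u(x,1)$ has the required properties. ∎

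**Lemma (4.2):** There is a polynomial $u$ with $in(u)=x^p$ such that
$$\eta:=u\,f^{-q}(dx)^{\otimes q}$$
has a pole of order at most $q$ along every prime divisor over $0$.

Proof: Take a smooth toric modification adapted to the polytope $\delta$. By nondegeneracy, the toric boundary and the strict transform of $\{f_\delta=0\}$ have normal crossings. The form $x^{qs}f_\delta^{-q}(dx/\mathbf x)^{\otimes q}$ has poles only along these divisors. Their orders are at most $q$, because $s\in\delta$. Hence
$$ord_E(x^p)+qA(E)\ge q\cdot ord_E(f_\delta)\quad\text{for all }E.\tag{4}$$

Fix a log resolution $X'$ of $f$ near $0$ that is an isomorphism outside $0$. For each of its finitely many exceptional divisors $E$, consider the integer
$$D_E(u):=q\cdot ord_E(f)-qA(E)-ord_E(u).$$
It is enough to achieve $D_E(u)\le0$ for these $E$. Then $\eta$ is a logarithmic pluricanonical form on $X'$, and it remains one on all higher models.

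Start with $u_0:=x^p$. Given $u_k$ with $in(u_k)=x^p$, put $G:=u_k^{q-1}f^q$. By (4),
$$ord_E(x^p)+A(E)\ge\tfrac1q\,ord_E(in(G))\quad\text{for all }E.$$
The left side is positive, so $x^p\in\mathcal J(c\cdot in(G))$ for every $c<1/q$. Lemma (4.1) yields $u_{k+1}\in\mathcal J(cG)$ with $in(u_{k+1})=x^p$. If $c$ is close enough to $1/q$, then along the exceptional divisors of $X'$
$$ord_E(u_{k+1})+A(E)\ge\tfrac{q-1}{q}\,ord_E(u_k)+ord_E(f).$$
Equivalently, $D_E(u_{k+1})\le\frac{q-1}qD_E(u_k)$. As these numbers are integers, all of them are $\le0$ for large $k$. ∎

Adding terms of high order to $u$ preserves lemma (4.2). So does adding terms of high order to $f$, since the total transform on $X'$ keeps its normal crossings and its multiplicities near the exceptional fibre.

By Bertini's theorem, we can first arrange that $\deg u=qe$ for some integer $e$, and that the projective hypersurface $\{\bar u=0\}$ is smooth outside $0$. Next we add to $f$ a general form of large degree $K\ge n+1+e$. Then, outside $0$, the hypersurface $\{\bar f=0\}\subseteq\mathbb P^n$ is smooth and transversal to $\{\bar u=0\}$.

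Consider the toric chart of the cone spanned by $l_0,\dots,l_r$, and a vertex $m$ of $\delta$. Since $\dim\delta\ge1$, the function $x^{-m}f_\delta$ has a zero on the closed orbit. By nondegeneracy, its differential along the orbit is nonzero there.

Lemma (4.2), applied to the divisors of the $l_j$, shows that $u/x^p$ is regular on the chart. It equals $1$ on the divisor of $l_0$. Near the chosen zero we therefore have coordinates $z_0,\dots,z_{n-1}$ with
$$f=z_0^{N_0}\cdots z_r^{N_r}z_{r+1},\qquad\eta=\text{unit}\cdot\Bigl(\frac{dz}{z_0\cdots z_{r+1}}\Bigr)^{\otimes q},\qquad N_j>0.\tag{5}$$

### 4.2 A projective family

Let $\mathcal V$ be the cyclic cover $w^q=\bar u$ of
$$\{\bar f=t^bx_0^K\}\subseteq\mathbb P^n\times\mathbb C,$$
and let $o\subseteq\mathcal V$ be the finite set over $(0,0)$. By the transversality above and by generic smoothness, $t$ is smooth on $\mathcal V\setminus o$ over a Zariski neighbourhood $C$ of $0$. We restrict the family to $C$. We choose $b\geq1$ so that its monodromy around $0$ is unipotent.

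We use the resolution $\rho:\mathcal Y\to\mathcal V$, the sheaves $\Omega^j$ and the maps $\theta$ of the appendix.

The relative form $\psi:=w\,dx/df$ is regular on $\mathcal V\setminus o$, because $K\ge n+1+e$. Moreover,
$$\frac{dt}t\wedge\psi=\frac{w\,dx}{bf},$$
and the $q$-th power of this form is the pullback of $b^{-q}\eta$. By lemma (4.2), it has at most simple poles along the divisors over $o$. Thus $\psi\in H^0(\mathcal Y,\Omega^{n-1})$.

In the chart (5), the form $|\psi|$ on a fibre is comparable to $|dz_0/z_0\cdots dz_r/z_r\cdot dz_{r+2}\cdots dz_{n-1}|$. Integrate over the region $|t|^\epsilon<|z_j|<\epsilon$ for $j\le r$, with $\epsilon$ small and the last coordinates in a small polydisc. This gives
$$\|\psi\|_t^2\ge\text{const}\cdot\bigl|\log|t|\bigr|^{r+1}\qquad(t\to0),\tag{6}$$
with a positive constant.

**Lemma (4.3):** If $f^r\in\mathfrak j$, then $\theta^{r+1}\psi\in t\,H^{r+1}(\mathcal Y,\Omega^{n-2-r})$.

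Proof: By faithful flatness, $f^rdx=df\wedge\beta$ for a regular $(n-1)$-form $\beta$ on an affine neighbourhood $U$ of $0$. Shrinking $U$, we may assume that $df\neq0$ on $U^*:=U\setminus0$, and that $f(U)$ contains no value $t^b$ with $t\notin C$. Let $\pi:\mathcal V'\to U$ be the part of $\mathcal V$ over $U$.

On $U^*$ we have exact sequences
$$0\to\Omega_f^{j-1}\xrightarrow{df\wedge}\Omega^j_{U^*}\to\Omega^j_f\to0.$$
Their connecting maps $\theta_f$ are linear over functions. The section $f^rdx/df$ of $\Omega_f^{n-1}$ lifts to $\beta$, so $\theta_f$ kills it. From $df=bf\,dt/t$ we get $\theta\pi^*=bf\,\pi^*\theta_f$. Hence, on $\mathcal V'\setminus o$,
$$\theta^r\psi=b^rw\,\pi^*\theta_f^r(f^rdx/df)=0.$$
By lemma (A.1), $\theta^r\psi$ vanishes on all of $\rho^{-1}(\mathcal V')$.

Put $j:=n-1-r\ge1$. The higher direct images of $\Omega^j$ under $\rho$ are supported on $o$. So the Leray spectral sequence shows that $\theta^r\psi$ comes from $H^r(\mathcal V,\rho_*\Omega^j)$. The natural map from the relative Kähler forms $\Omega^j_{\mathcal V/C}$ to $\rho_*\Omega^j$ is an isomorphism outside $o$. Since $r\ge1$, the class even comes from $H^r(\mathcal V,\Omega^j_{\mathcal V/C})$.

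Represent it there by a Čech cocycle on an affine cover, and lift this to a cochain of absolute Kähler forms. The coboundary of the lift has the form $dt\wedge\xi$. On $\mathcal Y$ it equals $\frac{dt}t\wedge t\xi$. As $\Omega^{j-1}$ is torsion free, $\xi$ defines a cocycle in $\Omega^{j-1}$, and $\theta^{r+1}\psi=t[\xi]$. ∎

If $f^r\in\mathfrak j$, lemmas (4.3) and (A.2) give $\|\psi\|_t^2=O(|\log|t||^r)$. This contradicts (6), and theorem (0.3) is proved. ∎

## Appendix: Two facts on degenerations

Let $C\subseteq\mathbb C$ be a Zariski neighbourhood of $0$. Let $t:\mathcal V\to C$ be a projective morphism from an $n$-dimensional variety, smooth outside a finite set $o\subseteq t^{-1}(0)$. Let $\rho:\mathcal Y\to\mathcal V$ be a projective resolution, an isomorphism outside $o$, such that $D:=\{t=0\}_{red}$ has simple normal crossings. Put $Z:=\rho^{-1}(o)$.

The sheaves $\Omega^j:=\Omega^j_{\mathcal Y/C}(\log D)$ are locally free. The exact sequences
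$$0\to\Omega^{j-1}\xrightarrow{\frac{dt}t\wedge}\Omega^j_{\mathcal Y}(\log D)\to\Omega^j\to0\tag{7}$$
define connecting maps $\theta:H^i(\Omega^j)\to H^{i+1}(\Omega^{j-1})$.

**Lemma (A.1):** $H_Z^{n-1-j}(\mathcal Y,\Omega^j)=0$ for $0\le j\le n-1$.

Proof: By (7) and induction on $j$, it suffices to treat $\Omega^j_{\mathcal Y}(\log D)$ in place of $\Omega^j$. By duality for cohomology with supports [GKK, Appendix], this group is dual to the completion at $o$ of
$$R^{j+1}\rho_*\bigl(\Omega_{\mathcal Y}^{n-j}(\log D)(-D)\bigr).$$
Steenbrink's vanishing theorem ([St3, Theorem 2], see also [Kov]) states that $R^i\rho_*(\Omega^k_{\mathcal Y}(\log D)(-D))=0$ for $i+k>n$. This applies here. ∎

**Lemma (A.2):** Assume that the monodromy around $0$ is unipotent. Let $\psi\in H^0(\mathcal Y,\Omega^{n-1})$ and $\theta^{k+1}\psi\in t\,H^{k+1}(\mathcal Y,\Omega^{n-2-k})$. Then
$$\|\psi\|_t^2:=\Bigl|\int_{\mathcal Y_t}\psi\wedge\bar\psi\Bigr|=O\bigl(\bigl|\log|t|\bigr|^k\bigr).$$

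Proof: We use the following results.

- By Steenbrink ([St1, §2], [St2, (2.11)]; the special fibre need not be reduced), $R^{n-1}t_*\Omega^\bullet$ is Deligne's canonical extension of the cohomology bundle. Its Hodge filtration consists of subbundles $F^j$ with graded pieces $R^{n-1-j}t_*\Omega^j$.
- The operator $t\nabla_{\partial/\partial t}$ induces $\pm\theta$ on these graded pieces [Ka, §1.4]. Its residue $N$ at $0$ is $\pm(2\pi i)^{-1}$ times the logarithm of the monodromy.
- By Schmid [Schm], the fibre at $0$ carries a mixed Hodge structure with Hodge filtration $F$, and $N$ is a morphism of type $(-1,-1)$.

Let $a\in F^{n-1}$ be the value of $\psi$ at $0$. The hypothesis says that $N^{k+1}a\in F^{n-1-k}$. Morphisms of mixed Hodge structures are strict, so $N^{k+1}a\in N^{k+1}F^n=0$.

In a flat frame, $\psi=\exp(N\log t)(a+O(t))$. Let $Q$ be the intersection form. The logarithm of the monodromy is real and skew with respect to $Q$. Therefore
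$$\|\psi\|_t^2=\bigl|Q\bigl(\exp(N\log|t|^2)a,\ \bar a\bigr)\bigr|+o(1).$$
The expression inside the absolute value is a polynomial in $\log|t|$ of degree at most $k$. ∎
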